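# A short proof of the classification of proper holomorphic maps between generalized Hartogs triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Zapałowski's classification of proper holomorphic maps between equidimensional generalized Hartogs triangles, for all dimensions and all positive real exponents. If the base is one-dimensional, the Schwarz lemma and a product over the fibres of the map determine its last component. Otherwise the map extends to a product of two ellipsoids and splits. We also prove the description of proper maps between ellipsoids that enters the statement.

## 1. Introduction

Let $\mathbb N=\{1,2,\dots\}$. Let $\mathbb D$ be the unit disc, $\mathbb D_*=\mathbb D\setminus\{0\}$, $\mathbb T=\partial\mathbb D$, and let $\mathbb B_n$ be the unit ball of $\mathbb C^n$. For $p\in\mathbb R_{>0}^n$ and $q\in\mathbb R_{>0}^m$ put

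$$
\rho_p(z)=\sum_{j=1}^n|z_j|^{2p_j},\qquad E_p=\{\rho_p<1\},\qquad
\mathbb F_{p,q}=\{(z,w)\in\mathbb C^n\times\mathbb C^m:\rho_p(z)<\rho_q(w)<1\}.
$$

Throughout, $D=\mathbb F_{p,q}$ and $\tilde D=\mathbb F_{\tilde p,\tilde q}$ have the same $n$ and $m$. For $t\in\mathbb C$ we write

$$
e^{t/p}z=(e^{t/p_1}z_1,\dots,e^{t/p_n}z_n),\qquad\text{so that}\qquad \rho_p(e^{t/p}z)=|e^t|^2\rho_p(z).
$$

For real $c$ we set $w^{c/p}z=e^{(c\log w)/p}z$, using one value of $\log w$ throughout a formula. We write $\tilde p\mid p$ if some permutation $\sigma$ satisfies $p_{\sigma(j)}/\tilde p_j\in\mathbb N$ for all $j$.

**Theorem.**

**(A)** *Let $m=1$. The proper holomorphic maps $D\to\tilde D$ are exactly the maps*

$$
F(z,w)=\big(w^{r\tilde q/\tilde p}f(w^{-q/p}z),\ \xi w^r\big),\tag{1}
$$

*where $r\in\mathbb N$, $\xi\in\mathbb T$, and $f:E_p\to E_{\tilde p}$ is a proper holomorphic map satisfying*

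$$
f(e^{2\pi iq/p}z)=e^{2\pi ir\tilde q/\tilde p}f(z).\tag{2}
$$

*Condition (2) says that (1) is single-valued. Its solutions are as follows.*

**(A1)** *If $n=1$, the resulting maps are*

$$
F(z,w)=\big(\zeta z^kw^{r\tilde q/\tilde p-kq/p}B(z^{p'}w^{-q'}),\ \xi w^r\big),
$$

*where $\zeta\in\mathbb T$, $k\in\mathbb N\cup\{0\}$ and $r\tilde q/\tilde p-kq/p\in\mathbb Z$. If $q/p$ is irrational, the factor $B$ is absent. If $q/p=q'/p'$ in lowest terms, $B$ is a finite Blaschke product with $B(0)\ne0$. If $B$ is absent or constant, then $k\ge1$.*

**(A2)** *If $n\ge2$, then (2) holds if and only if $(r\tilde q-q)/\tilde p_j\in\mathbb Z$ for all $j$ and, in addition, $f(0)=0$ or $q\in\mathbb N$.*

**(B)** *Let $m\ge2$. The proper holomorphic maps $D\to\tilde D$ are exactly the maps*

$$
F(z,w)=(g(z),h(w)),
$$

*where $g:E_p\to E_{\tilde p}$ and $h:E_q\to E_{\tilde q}$ are proper holomorphic maps fixing $0$, and where, if $n=1$, we require $p/\tilde p\in\mathbb N$ and $g(z)=\zeta z^{p/\tilde p}$ with $\zeta\in\mathbb T$.*

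**Corollary.**

**(a)** *A proper holomorphic map $D\to\tilde D$ exists if and only if:*

- *for $n=m=1$: $r\tilde q/\tilde p-kq/p\in\mathbb Z$ for some $k,r\in\mathbb N$;*
- *for $n\ge2$, $m=1$: $\tilde p\mid p$, and some $r\in\mathbb N$ satisfies $(r\tilde q-q)/\tilde p_j\in\mathbb Z$ for all $j$;*
- *for $m\ge2$: $\tilde p\mid p$ and $\tilde q\mid q$.*

**(b)** *For $m\ge2$, the automorphisms of $D$ are the maps $(g(z),h(w))$ with $g\in\operatorname{Aut}E_p$ and $h\in\operatorname{Aut}E_q$ fixing $0$. For $m=1$, they are the maps $(w^{q/p}f(w^{-q/p}z),\xi w)$ with $\xi\in\mathbb T$ and $f\in\operatorname{Aut}E_p$, where $f(0)=0$ is required unless $n=1$ and $q/p\in\mathbb N$, or $n\ge2$ and $q\in\mathbb N$.*

**(c)** *$D$ has a proper holomorphic self-map that is not an automorphism if and only if $m=1$ and either $n=1$ or all the numbers $q/p_j$ are rational.*

### Previous work

Landucci [La2] treated $m=1$ with integer exponents. For $n,m\ge2$, Chen–Xu [CX1, CX2] and Chen–Liu [CL] treated integer exponents, and Chen [Ch] found the existence criterion for real exponents. Proper maps between ellipsoids were studied by Landucci [La1] and by Dini and Selvaggi Primicerio [DS].

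The complete classification is due to Zapałowski [Z, Theorems 1, 3, 4, 6], and answers questions of Jarnicki and Pflug [JP]. Kodama obtained generalizations for automorphisms [Ko1] and for proper self-maps [Ko2], the latter by means of an extension theorem of Monti and Morbidelli for local CR maps.

The only proof of the complete classification that I know is the one in [Z]. It treats four cases separately and uses:

- holomorphic extension of the map across the boundary of the triangle;
- a Levi form analysis of the two boundary faces, together with three lemmas of [Ch];
- the Isaev–Kruzhilin classification of proper maps between bounded Reinhardt domains in $\mathbb C^2$ [IK];
- the main theorem of [DS], and formulas from its proof;
- an argument of Andreotti and Vesentini [AV].

### What is new

The contribution is the proof, which takes none of the listed results as input. The main new step is Lemma 2 and the product argument following it. They show directly that the last component is $\xi w^r$ when $m=1$. In particular, the case $n=m=1$ becomes elementary. The case $m\ge2$ is handled by one argument for all $n$, without reduction to $m=1$.

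Beyond textbook facts, we use only two classical theorems, due to Bell and to Poincaré and Alexander. Each is used once, in Section 4, where we prove the result on ellipsoids instead of quoting it.

Several ideas are borrowed. Lemma 1 is the Remmert–Stein argument [RS]. Step 2 of Section 5 proves a special case of Kerner's theorem on envelopes of holomorphy [Ke]. That theorem is also used in [IK], and as I recall Kodama also passes to the product of ellipsoids. Comparing ellipsoids with the ball through local power maps is the idea behind [DS].

### Differences from the statements in [Z]

Three details in the January 2016 arXiv version of [Z] need correction, and the statements above incorporate this. I claim no priority for these corrections.

1. Theorem 3(b) there ($n=1$, $m\ge2$) allows any power $z^k$. Only $k=p/\tilde p$ gives a proper map, as its proof shows.
2. Theorem 4(b) there ($n\ge2$, $m=1$) requires $q\in\mathbb N$ whenever some $1/\tilde p_j\in\mathbb N$. This would exclude the identity of $\mathbb F_{(1,1),1/2}$. The correct condition is (A2), and it is needed for automorphisms too.
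3. Corollary 8 there, and the matching sentences in Theorems 3 and 4, assert that non-injective proper self-maps exist whenever $\min(n,m)=1$. The correct criterion is part (c) above.

## 2. Tools

We use the following textbook facts.

**(F1)** A proper holomorphic map $F:\Omega\to\Omega'$ between domains in $\mathbb C^N$ is a surjective branched covering of finite degree $d$. If $\chi$ is holomorphic on $\Omega$, then every symmetric polynomial in the $d$ values of $\chi$ on $F^{-1}(y)$, counted with multiplicity, is holomorphic in $y$ [Ru, Chapter 15].

**(F2)** On a Reinhardt domain that meets every coordinate hyperplane, every holomorphic function is the sum of a power series. A logarithmically convex complete Reinhardt domain, such as $E_p\times E_q$, is holomorphically convex. Hence a relatively closed subset on which every holomorphic function is bounded is compact [JP, Chapter 1].

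**(F3)** Let $\psi\in\operatorname{Aut}\mathbb B_s$ and $a=\psi^{-1}(0)$. Each $\psi_j(u)$ is an affine function divided by $1-\langle u,a\rangle$, and

$$
1-|\psi(u)|^2=|\kappa_a(u)|^2(1-|u|^2),\qquad \kappa_a(u):=\frac{\sqrt{1-|a|^2}}{1-\langle u,a\rangle}.
$$

Every $a\in\mathbb B_s$ occurs, and if $a=0$ then $\psi$ is unitary [Ru, §2.2].

The two theorems needed in Section 4 are these.

**Bell's theorem** [Be]. *A proper holomorphic map between bounded complete Reinhardt domains in $\mathbb C^n$ extends holomorphically to a neighbourhood of the closure of its source.*

**The Poincaré–Alexander theorem** [Al]. *For $n\ge2$, a germ of biholomorphism at a point of $\partial\mathbb B_n$ that maps $\partial\mathbb B_n$ into $\partial\mathbb B_n$ and $\mathbb B_n$ into $\mathbb B_n$ is the germ of an automorphism of $\mathbb B_n$.*

The following lemma is used in both parts of the Theorem.

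**Lemma 1.** *Let $X$ be a bounded domain, $Y$ a domain, and $\Phi:X\times Y\to E_p$ holomorphic. If $\Phi(\cdot,y_0):X\to E_p$ is proper for some $y_0$, then $\Phi(x,y)$ does not depend on $y$.*

*Proof.* Let $x_\nu\to\partial X$. By Montel's theorem, a subsequence of $\Phi(x_\nu,\cdot)$ converges locally uniformly to a holomorphic map $\Psi$. The plurisubharmonic function $\rho_p\circ\Psi$ is at most $1$ and equals $1$ at $y_0$, so it is constant. Discard the components of $\Psi$ that vanish identically. Off the zeros of the others,

$$
0=\Delta(\rho_p\circ\Psi)=4\sum_{j,k}p_j^2|\Psi_j|^{2p_j-2}\,|\partial\Psi_j/\partial y_k|^2 .
$$

Thus $\Psi$ is constant. The sequence $x_\nu$ was arbitrary, so for each fixed $y$ the holomorphic functions $x\mapsto(\partial\Phi_j/\partial y_k)(x,y)$ tend to $0$ at $\partial X$. They vanish by the maximum principle. ∎

## 3. The case $m=1$

**Lemma 2.** *Let $m=1$. Every holomorphic function $\chi:D\to\mathbb D_*$ has the form $\chi=w^re^{\varphi}$, where $r\ge0$ is an integer and $\varphi$ is holomorphic with $\operatorname{Re}\varphi\le0$.*

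*Proof.* The homotopy $(tz,w)$, $0\le t\le1$, retracts $D$ onto $\{0\}\times\mathbb D_*$. Let $r$ be the winding number of $\chi(0,\cdot)$ along a circle about $0$. Then $\chi/w^r$ has a holomorphic logarithm $\varphi$ on $D$.

Fix $(z,w)\in D$. Choose $b,b_1,\dots,b_n\in\mathbb N$ with $b_j/b\ge q/p_j$, and with $b_j/b$ so close to $q/p_j$ that

$$
\sum_j|z_j|^{2p_j}|w|^{-2p_jb_j/b}<1 .
$$

Choose $\lambda_0$ with $\lambda_0^b=w$ and put $c_j=z_j\lambda_0^{-b_j}$, so that $\rho_p(c)<1$. The map

$$
\gamma(\lambda)=(c_1\lambda^{b_1},\dots,c_n\lambda^{b_n},\lambda^b)
$$

sends $\lambda_0$ to $(z,w)$. It sends $\mathbb D_*$ into $D$, because $p_jb_j\ge qb$ for all $j$.

The function $\chi\circ\gamma=\lambda^{rb}e^{\varphi\circ\gamma}$ is bounded by $1$, so it extends holomorphically across $0$. By the argument principle its order at $0$ is $rb$. Hence $r\ge0$, and the Schwarz lemma gives $|\chi(\gamma(\lambda))|\le|\lambda|^{rb}$. At $\lambda_0$ this says $\operatorname{Re}\varphi(z,w)\le0$. ∎

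**Proof of (A).** Let $F=(G,H):D\to\tilde D$ be proper, of degree $d$.

*The last component.* By Lemma 2, $H=w^re^\varphi$ with $r\ge0$ and $\operatorname{Re}\varphi\le0$. For $y=(\tilde z,\tilde w)\in\tilde D$, let $x_1,\dots,x_d$ be the points of $F^{-1}(y)$, listed with multiplicity, and put

$$
N(y)=\prod_{i=1}^d w(x_i),\qquad T(y)=\sum_{i=1}^d\varphi(x_i).
$$

Both functions are holomorphic by (F1), and $N$ takes values in $\mathbb D_*$. Lemma 2, applied on $\tilde D$, gives $N=\tilde w^{\ell}e^{\tilde\varphi}$ with $\operatorname{Re}\tilde\varphi\le0$. Multiplying the $d$ equations $\tilde w=H(x_i)$, we get

$$
\tilde w^d=N^re^T=\tilde w^{r\ell}e^{r\tilde\varphi+T}.
$$

Comparing winding numbers gives $d=r\ell$, so $r\ge1$. Comparing moduli then gives

$$
r\operatorname{Re}\tilde\varphi(y)+\sum_{i=1}^d\operatorname{Re}\varphi(x_i)=0 .
$$

Every term is nonpositive, so every term is zero. Thus $\operatorname{Re}\varphi\equiv0$, and $H=\xi w^r$ with $\xi\in\mathbb T$.

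*The other components.* For $\operatorname{Re}t<0$, the map $F$ sends the slice $\{w=e^t\}$ of $D$ properly into the slice $\{\tilde w=\xi e^{rt}\}$ of $\tilde D$. After rescaling both slices, we see that

$$
f_t(z)=e^{-r\tilde qt/\tilde p}\,G(e^{qt/p}z,e^t)
$$

is a proper map $E_p\to E_{\tilde p}$. It is holomorphic in $(z,t)$, so by Lemma 1 it is a map $f$ independent of $t$. This is (1). The identity $f_{t+2\pi i}=f_t$ is (2).

*The converse.* If (2) holds, then (1) defines a single-valued holomorphic map $F=(G,H)$. With $x=w^{-q/p}z$ we have

$$
\frac{\rho_p(z)}{|w|^{2q}}=\rho_p(x),\qquad \frac{\rho_{\tilde p}(G)}{|H|^{2\tilde q}}=\rho_{\tilde p}(f(x)),\qquad |H|=|w|^r .
$$

So $F(D)\subset\tilde D$. A sequence leaves every compact subset of $D$ exactly when $\min\{|w|,\,1-|w|,\,1-\rho_p(x)\}\to0$, and likewise in $\tilde D$. Since $f$ is proper, so is $F$. ∎

**Proof of (A1).** Here $E_p=E_{\tilde p}=\mathbb D$, so the proper maps $f$ are the nonconstant finite Blaschke products. Condition (2) says that

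$$
r\tilde q/\tilde p-jq/p\in\mathbb Z\quad\text{whenever $z^j$ occurs in the Taylor series of $f$.}\tag{3}
$$

Let $k$ be the least exponent that occurs. Then (3) means that $r\tilde q/\tilde p-kq/p\in\mathbb Z$ and that $(j-k)q/p\in\mathbb Z$ for every exponent $j$ that occurs.

If $q/p$ is irrational, the second condition means $f=\zeta z^k$. If $q/p=q'/p'$ in lowest terms, it means $f=\zeta z^kB(z^{p'})$ with $B$ holomorphic on $\mathbb D$ and $B(0)\ne0$. In that case $|B|\to1$ at $\mathbb T$, so $B$ is a finite Blaschke product. Substituting in (1) gives (A1). ∎

## 4. Ellipsoids

**Proposition 3** (cf. [DS] and [Z, Theorem 10]). *Let $n\ge2$. Up to separate renumberings of the coordinates in the source and in the target, the proper holomorphic maps $f:E_p\to E_{\tilde p}$ are exactly the maps*

$$
f_j(z)=\begin{cases}\psi_j(u)^{1/\tilde p_j},& j\le s,\\[2pt] \zeta_j\,z_j^{p_j/\tilde p_j}\,\kappa_a(u)^{1/\tilde p_j},& j>s,\end{cases}
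\qquad u=(z_1^{p_1},\dots,z_s^{p_s}).\tag{4}
$$

*Here $0\le s\le n$, $\psi\in\operatorname{Aut}\mathbb B_s$, $a=\psi^{-1}(0)$, $\zeta_j\in\mathbb T$, and*

$$
p_j,\ 1/\tilde p_j\in\mathbb N\quad(j\le s),\qquad p_j/\tilde p_j\in\mathbb N\quad(j>s).\tag{5}
$$

We use principal powers of $\kappa_a$, which has positive real part. If $s=0$, read $a=0$ and $\kappa_a=1$.

*Proof.* Under (5), the map (4) is holomorphic on $E_p$, and (F3) gives

$$
1-\rho_{\tilde p}(f(z))=|\kappa_a(u)|^2\,(1-\rho_p(z)).\tag{6}
$$

Since $\kappa_a$ is bounded and has no zeros, $f$ maps $E_p$ properly into $E_{\tilde p}$.

Conversely, let $f$ be proper.

*Comparison with the ball.* By Bell's theorem, $f$ extends holomorphically past $\partial E_p$. The function $z_1\cdots z_n\,f_1\cdots f_n\det f'$ is not identically zero on $E_p$, so by the maximum principle it is nonzero at some $z^0\in\partial E_p$. Near $z^0$, a branch of $z\mapsto z^p:=(z_1^{p_1},\dots,z_n^{p_n})$ is a local biholomorphism taking $E_p$ to the ball and $\partial E_p$ to the sphere. The same holds for $\tilde p$ near $f(z^0)$.

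By the Poincaré–Alexander theorem, there is $\phi\in\operatorname{Aut}\mathbb B_n$ with $f(z)^{\tilde p}=\phi(z^p)$ near $z^0$. In particular,

$$
|f_j(z)|^{\tilde p_j}=|\phi_j(z^p)|,\qquad j=1,\dots,n.\tag{7}
$$

Substitute $z_k=e^{x_k}$ and $z_k^{p_k}=e^{p_kx_k}$, where $x$ ranges over the convex domain $\{\sum_k e^{2p_k\operatorname{Re}x_k}<1\}$. Both sides of (7) are continuous there. They are real analytic off a proper complex analytic subset, whose complement is connected and dense. Hence (7) holds for every $z\in E_p$ with nonzero coordinates and for *every* choice of the powers $z^p$.

*The exponents.* By (F3), $\phi_j(v)$ vanishes simply along an affine hyperplane $Z_j$. The only common point of $Z_1,\dots,Z_n$ in the ball is $\phi^{-1}(0)$, so these hyperplanes are distinct. Renumber so that $Z_j=\{v_j=0\}$ for $j>s$, while none of $Z_1,\dots,Z_s$ is a coordinate hyperplane.

- Let $j>s$. Fix small nonzero values of the other coordinates and let $z_j\to0$. By (7), $|f_j|$ is comparable to $|z_j|^{p_j/\tilde p_j}$. Hence $p_j/\tilde p_j\in\mathbb N$.
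- Let $j\le s$. Then $Z_j$ contains a point of the ball with no zero coordinate, and there $v=z^p$ is a local coordinate system. By (7), $f_j$ vanishes to order $1/\tilde p_j$ on a line through this point transverse to $Z_j$. Hence $1/\tilde p_j\in\mathbb N$.
- Let $k\le s$, and let $R$ multiply the coordinate $v_k$ by $e^{2\pi ip_k}$. Since $R$ only changes the choice of $z^p$, (7) gives $|\phi_j\circ R|=|\phi_j|$. So $R$ preserves every $Z_j$. If $R\ne\mathrm{id}$, a hyperplane preserved by $R$ is either $\{v_k=0\}$ or parallel to the $v_k$-axis. No $Z_j$ equals $\{v_k=0\}$, so $\bigcap_jZ_j$ would contain a line through $\phi^{-1}(0)$, which is impossible. Hence $R=\mathrm{id}$ and $p_k\in\mathbb N$.

This proves (5).

*The formula.* Write $v=(u,v'')\in\mathbb C^s\times\mathbb C^{n-s}$. Then $\phi^{-1}(0)=(a,0)$ for some $a\in\mathbb B_s$. Choose $\psi^0\in\operatorname{Aut}\mathbb B_s$ with $\psi^0(a)=0$. By (F3), $\phi^0(u,v'')=(\psi^0(u),\kappa_a(u)v'')$ is an automorphism of $\mathbb B_n$.

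The automorphism $\phi\circ(\phi^0)^{-1}$ fixes $0$, so it is unitary. It preserves each hyperplane $\{v_j=0\}$ with $j>s$, so it is the direct sum of a unitary map of $\mathbb C^s$ and a diagonal map. Therefore $(\phi_1,\dots,\phi_s)=\psi(u)$ for some $\psi\in\operatorname{Aut}\mathbb B_s$ with $\psi(a)=0$, and $|\phi_j|=|\kappa_a(u)v_j|$ for $j>s$.

By (7), the two sides of (4) are now holomorphic functions of equal modulus. They therefore agree up to unimodular constants, which we absorb into $\psi$ and the $\zeta_j$. ∎

We record three consequences, for $n\ge2$.

**(E1)** *A proper map $E_p\to E_{\tilde p}$ exists if and only if $\tilde p\mid p$, and then there is one fixing $0$.* Necessity follows from (5). For sufficiency take $s=0$.

**(E2)** *We have $f(0)=0$ if and only if $a=0$, and then $\rho_{\tilde p}\circ f=\rho_p$.* This follows from (4) and (6).

**(E3)** *Every proper self-map of $E_p$ is an automorphism.* Indeed, the positive integers $p_j/\tilde p_j$ then have product $1$, so all equal $1$. By (5), $p_j=\tilde p_j=1$ for $j\le s$. So (4) is injective, and it is surjective by (F1).

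**Proof of (A2).** Write $f$ as in (4). The rotation $z\mapsto e^{2\pi iq/p}z$ multiplies $u$ by $e^{2\pi iq}$. If (2) holds, this rotation preserves the nonempty set $f^{-1}(0)$, on which $u=a$. So (2) forces $a=0$ (that is, $f(0)=0$) or $q\in\mathbb N$.

If $a=0$, then $\psi$ is linear and $\kappa_a=1$. If $q\in\mathbb N$, then the rotation fixes $u$, and $q/\tilde p_j\in\mathbb N$ for $j\le s$. In either case (4) gives

$$
f(e^{2\pi iq/p}z)=e^{2\pi iq/\tilde p}f(z).
$$

As no $f_j$ vanishes identically, (2) is then equivalent to $(r\tilde q-q)/\tilde p_j\in\mathbb Z$ for all $j$. ∎

## 5. The case $m\ge2$

**Proof of (B).** Put $P=E_p\times E_q$ and $\tilde P=E_{\tilde p}\times E_{\tilde q}$. Let $F=(G,H):D\to\tilde D$ be proper, of degree $d$.

*Step 1: $F$ extends to a map $P\to\tilde P$.* Since $m\ge2$, the domain $D$ meets every coordinate hyperplane. By (F2), each holomorphic function on $D$ is the sum of a power series. The series converges on $P$, because any point of $P$ can be moved into $D$ by increasing the moduli of its coordinates. Likewise, holomorphic functions on $\tilde D$ extend to $\tilde P$.

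In particular $F$ extends to $P$. For fixed $z\in E_p$, the plurisubharmonic functions $\rho_{\tilde p}(G(z,\cdot))$ and $\rho_{\tilde q}(H(z,\cdot))$ on $E_q$ are less than $1$ outside the compact set $\{\rho_q\le\rho_p(z)\}$. By the maximum principle they are less than $1$ everywhere. Thus $F(P)\subset\tilde P$.

*Step 2: the extension is proper.* Let $\chi$ be holomorphic on $P$. By (F1), it satisfies on $D$ an equation

$$
\chi^d+(c_1\circ F)\chi^{d-1}+\dots+c_d\circ F=0,
$$

where the $c_i$ are holomorphic on $\tilde D$. They extend to $\tilde P$, and the equation persists on $P$ by the identity theorem. Hence $\chi$ is bounded on $F^{-1}(K)$ for each compact $K\subset\tilde P$. As $\chi$ was arbitrary, $F^{-1}(K)$ is compact by (F2).

*Step 3: $F$ splits.* For $w\in E_q\setminus\{0\}$ we have $(0,w)\in D$, so

$$
\rho_{\tilde p}(G(0,w))<\rho_{\tilde q}(H(0,w)).\tag{8}
$$

By Step 2, the larger of these two numbers tends to $1$ as $w\to\partial E_q$. So $H(0,\cdot):E_q\to E_{\tilde q}$ is proper, and Lemma 1 gives $H(z,w)=h(w)$. Since $F(z,0)=(G(z,0),h(0))$, Step 2 now shows that $G(\cdot,0):E_p\to E_{\tilde p}$ is proper. Lemma 1 gives $G(z,w)=g(z)$.

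*Step 4: the conditions on $g$ and $h$.* By (8), $h(w)\ne0$ for $w\ne0$. As $h$ is surjective, $h(0)=0$. Letting $w\to0$ in (8) gives $g(0)=0$.

Given $z\in E_p$, choose $w$ with $\rho_q(w)=\rho_p(z)$. Then $(z,w)\in P\cap\partial D$. Since $F:D\to\tilde D$ is proper, $F(z,w)\in\tilde P\cap\partial\tilde D$. Together with (E2) for $h$, this gives

$$
\rho_{\tilde p}(g(z))=\rho_{\tilde q}(h(w))=\rho_q(w)=\rho_p(z).
$$

If $n=1$, this reads $|g(z)|=|z|^{p/\tilde p}$. Hence $p/\tilde p\in\mathbb N$ and $g(z)=\zeta z^{p/\tilde p}$.

*The converse.* Let $g$ and $h$ be as in (B). Then $\rho_{\tilde q}\circ h=\rho_q$ and $\rho_{\tilde p}\circ g=\rho_p$, by (E2) or, for $g$ when $n=1$, by inspection. So $D$ is the full preimage of $\tilde D$ under the proper map $g\times h:P\to\tilde P$. The restriction $D\to\tilde D$ is therefore proper. ∎

## 6. Proof of the Corollary

**(a)** For $n=m=1$, necessity follows from (3), since some exponent $j\ge1$ occurs in $f$. For sufficiency take $f=z^k$. The other cases follow from (A), (A2), (B) and (E1).

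**(b)** For $m\ge2$, the product $g\times h$ in (B) is an automorphism of $P$ by (E3), or by inspection of $g$ if $n=1$. Since $D$ is its own preimage, every proper self-map of $D$ is an automorphism, and these are exactly the stated maps.

For $m=1$, the map (1) sends each slice $\{w=\mathrm{const}\}$ onto a slice. So it is bijective exactly when $r=1$ and $f\in\operatorname{Aut}E_p$. For $n\ge2$, apply (A2). For $n=1$, condition (2) says that the disc automorphism $f$ commutes with multiplication by $e^{2\pi iq/p}$. This holds exactly when $f(0)=0$ or $q/p\in\mathbb N$.

**(c)** The case $m\ge2$ was settled in (b). For $n=m=1$, the self-map $(z^2,w^2)$ is proper and not injective. For $n\ge2$ and $m=1$, the map $f$ in (1) is an automorphism by (E3), so $F$ fails to be injective exactly when $r\ge2$. By (A2), such an $F$ exists exactly when some $r\ge2$ satisfies $(r-1)q/p_j\in\mathbb Z$ for all $j$; for sufficiency take $f=\mathrm{id}$. This is equivalent to all the $q/p_j$ being rational. ∎
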